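# A short proof of Gürel's theorem on non-contractible periodic orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gürel proved that, on a closed atoroidal symplectic manifold, one non-degenerate periodic orbit in a non-torsion homology class forces infinitely many simple periodic orbits. We prove her theorem without Floer homology and without gluing. If the new orbit did not exist, a single space of cylinders would yield a compact one-manifold with exactly one boundary point. We also prove the version for degenerate orbits, replacing the Ginzburg–Gürel persistence theorem by a linear estimate.

## 1. Introduction

Let $(M,\omega)$ be a closed symplectic manifold. Assume that $\omega$ is *atoroidal*: its integral over every map $\mathbb T^2\to M$ vanishes. Let $H\colon\mathbb R/\mathbb Z\times M\to\mathbb R$ be a Hamiltonian with flow $\varphi^t$, where $i_{X_H}\omega=-dH$. Periods are integers, and an orbit is *simple* if it is not an iterate of an orbit of smaller period. We write $[\gamma]$ for the class of a loop in $H_1(M;\mathbb Z)/\mathrm{Tor}$, and $p'$ for the first prime greater than $p$.

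**Theorem (Gürel [Gü]).** *Let $\gamma$ be a one-periodic orbit of $H$ with $[\gamma]\ne0$, and suppose that only finitely many one-periodic orbits have class $[\gamma]$. Assume that*

*(i) $\gamma$ is non-degenerate, or, more generally,*

*(ii) the local Floer homology of $\gamma$ is non-zero.*

*Then for every sufficiently large prime $p$ there is a simple orbit of period $p$ or $p'$ that is freely homotopic to $\gamma^p$. In particular, its homology class is $p[\gamma]$.*

Case (i) is the main theorem of [Gü] (Theorem 1.1), and case (ii) is its extension (Theorem 3.1). Local Floer homology has $\mathbb Z/2$ coefficients, as in [GG10].

### Previous work

Gürel's proof factors a non-zero map between filtered Floer homology groups of $\varphi^p$ through a filtered group of $\varphi^{p'}$. It is the simplest earlier proof I know.

Later work extended the theorem, also by means of Floer homology. Ginzburg and Gürel [GG16] recorded the control of the homotopy class and treated toroidally monotone manifolds under an Euler characteristic condition. Orita [Or] treated tori. Sugimoto [Su] treated weakly monotone manifolds using $\mathbb Z/p$-equivariant Floer cohomology. Bai, Shelukhin, Wilkins and Xu [BSWX] treated all closed symplectic manifolds using integral virtual techniques.

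### What is new

The contribution is a proof that needs much less machinery.

| Ingredient | [Gü] | Here, case (i) | Here, case (ii) |
|---|---|---|---|
| Compactness and Fredholm theory | used | used | used |
| Generic regularity of Floer data, and gluing | used | not used | used |
| Global and filtered Floer homology | used | not used | not used |
| Filtered continuation maps and their composition law | used | not used | not used |
| Splitting of filtered homology into local homologies | used | not used | not used |
| Persistence theorem of [GG10] | needed for (ii) | not used | replaced by Lemma 4 |

Case (i) is proved in §§2–4. Beyond basic differential topology, it uses only the two textbook facts stated in §3 and the consequence $p'/p\to1$ of the prime number theorem. Case (ii) is proved in §5.

### Sources of the ideas

Comparing the action gap of $\varphi^p$ with the Hofer distance to $\varphi^{p'}$ is Gürel's idea, and I keep it. The parity argument goes back to Gromov [Gr]. Its form with a cut-off Hamiltonian follows Oh's proof [Oh] of Chekanov's theorem [Ch]; see also Albers–Hein [AH]. Stability statements like Proposition 1 are familiar consequences of filtered Floer homology; see [AMS] for a refined one on surfaces. The homotopy in Proposition 3 is of the kind used by Floer [Fl] and Chekanov. The proof of Lemma 4 adapts symmetry arguments of Gromoll–Meyer [GM] and Salamon–Zehnder [SZ].

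## 2. Reduction to a stability statement

Fix $S=\mathbb R/p\mathbb Z$ and a free homotopy class $\zeta$ of loops $S\to M$. For a Hamiltonian $F\colon S\times M\to\mathbb R$ and a loop $y\in\zeta$, put
$$
\|F\|=\int_S(\max F_t-\min F_t)\,dt,\qquad 
\mathcal A_F(y)=\int_S F_t(y(t))\,dt-\int w^*\omega .
$$
Here $w$ is any cylinder from a fixed reference loop to $y$. The choice of $w$ does not matter, because $\omega$ is atoroidal. Differences of actions do not depend on the reference loop.

Let $\operatorname{gap}(F)$ be the infimum of the positive differences between actions of orbits of $F$ in $\zeta$. It is $\infty$ if there are no such differences.

**Proposition 1.** *If $F$ has a non-degenerate orbit $x$ in $\zeta$ and $\|G-F\|<\operatorname{gap}(F)$, then $G$ has an orbit in $\zeta$.*

The other orbits of $F$ may be degenerate, and they may have the same action as $x$. We prove the proposition in §4.

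**Proof of the Theorem in case (i).** Let $\gamma_1,\dots,\gamma_m$ be the one-periodic orbits of class $[\gamma]$. If $\gamma_i^k$ and $\gamma_j^k$ are freely homotopic for some $k\geq1$, let $a_{ij}$ be the difference of their actions divided by $k$. This does not depend on $k$: to compare $k$ with $l$, pass to the covering cylinders of period $kl$. Let $a$ be the smallest positive $a_{ij}$, or $a=1$ if there is none.

Write $\|H\|_1$ for the norm of $H$ over one period, and put $P=d\varphi^1(\gamma(0))$. Every sufficiently large prime $p$ satisfies:

- **(a)** $(p'-p+2)\|H\|_1<pa$;
- **(b)** no $p$-th root of unity other than $1$ is an eigenvalue of $P$;
- **(c)** $[\gamma]$ is not divisible by $p'$.

Fix such a $p$. Let $\zeta$ be the class of $x=\gamma^p$, and let $F$ be $H$ regarded as $p$-periodic. By (i) and (b), $x$ is non-degenerate.

Suppose that $\zeta$ contains no simple $p$-periodic orbit. Since $p$ is prime, each orbit of $F$ in $\zeta$ is $\nu^p$ for a one-periodic orbit $\nu$. From $p[\nu]=p[\gamma]$ we see that $\nu$ is one of the $\gamma_i$. Hence
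$$\operatorname{gap}(F)\ge pa .$$

Now run the flow faster during the first unit of time. Choose a diffeomorphism $\theta\colon[0,p]\to[0,p']$ with $\theta(t)=t$ near $0$ and $\theta(t)=t+p'-p$ for $t\ge1$. Set
$$G_t=\theta'(t)\,H_{\theta(t)} .$$
Then $G_t=F_t$ near $t=0$ and on $[1,p]$. So $G$ is smooth on $S\times M$, and
$$\|G-F\|\le (p'-p+1)\|H\|_1+\|H\|_1<pa .$$

By Proposition 1, $G$ has an orbit in $\zeta$. The flow of $G$ is $\varphi^{\theta(t)}$, so this is a reparametrized $p'$-periodic orbit of $H$. If it were not simple, it would be $\nu^{p'}$ with $p'[\nu]=p[\gamma]$, contrary to (c). ∎

## 3. Two standard facts

From now on all loops lie in $\zeta$. Fix an $\omega$-compatible almost complex structure $J$, and let $d$ be the resulting $C^0$ distance between loops. For a Hamiltonian $K=K_{s,t}$ and an interval $I$, a *solution for $K$* is a map $u\colon I\times S\to M$ with
$$
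\partial_su+J(\partial_tu-X_{K}(u))=0. \tag{1}
$$
We write $u(s)$ for the loop $u(s,\cdot)$, and $E(u)=\iint|\partial_su|^2$ for the energy. Differentiating the action gives
$$
\frac{d}{ds}\mathcal A_{K_s}(u(s))=-\int_S|\partial_su|^2\,dt+\int_S(\partial_sK)(u)\,dt. \tag{2}
$$

There is a degree one map $\mathbb T^2\to S^2$, so $\omega$ vanishes on spheres and no bubbling occurs. This gives the first fact; see [AD, §§6.5–6.6] or [Sa, §3.1].

> **(A) Compactness.** Let $u_n$ be solutions for $K^n$ on intervals exhausting $\mathbb R$, with $E(u_n)\le c$ and $K^n\to K$ in $C^\infty_{\rm loc}$. Then a subsequence converges in $C^\infty_{\rm loc}$ to a solution for $K$ on $\mathbb R\times S$ of energy at most $c$.

Suppose that $K$ is independent of $s$ and that $u$ is a finite-energy solution on $\mathbb R\times S$. Apply (A) to the translates $u(s\pm n,t)$. The limits have zero energy, so they are orbits. Thus (2) gives
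$$
E(u)=\mathcal A_K(y_-)-\mathcal A_K(y_+)\quad\text{for some orbits }y_\pm\text{ of }K. \tag{3}
$$

Near an orbit $x$ of $F$, choose a unitary trivialization of $x^*TM$ and write $u(s,t)=\exp_{x(t)}\xi(s,t)$. Equation (1) for $F$ becomes
$$
\partial_s\xi+J(t,\xi)\partial_t\xi+Y(t,\xi)=0,\qquad J(t,0)=J_0,\quad Y(t,0)=0. \tag{4}
$$
Its linearization at $\xi=0$ is
$$D=\partial_s+A,\qquad A=J_0\partial_t+\partial_\xi Y(t,0).$$
The operator $A$ is self-adjoint on $L^2(S)$, and $Av=0$ is the linearized Hamilton equation along $x$.

For the second fact see [AD, Ch. 8] or [Sa, Lecture 2].

> **(B) Fredholm theory.** Let $x$ be non-degenerate. Then $D\colon W^{1,4}(\mathbb R\times S)\to L^4(\mathbb R\times S)$ is invertible. Consider the Banach manifold of $W^{1,4}_{\rm loc}$ cylinders that have the form $\exp_x\xi$, with $\xi\in W^{1,4}$, on both ends. Let $\mathcal B$ be the component of the stationary cylinder $u(s)\equiv x$. If $K=F$ for large $|s|$, the left side of (1) is a smooth Fredholm section, of index $0$, of the bundle over $\mathcal B$ with fibres $L^4(u^*TM)$. Its zeros are smooth and satisfy $u(s)\to x$ in $C^\infty$ as $s\to\pm\infty$.

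## 4. Proof of Proposition 1

Fix $c$ with $\|G-F\|<c<\operatorname{gap}(F)$. The gap enters only through the following lemma, in which $x$ may be degenerate.

**Lemma 2.** *Let $\varepsilon>0$ be such that $x$ is the only orbit $y$ of $F$ with $d(y,x)\le\varepsilon$. Then there is $T$ such that no solution $u$ for $F$ on $[-T,T]\times S$ has both $E(u)\le c$ and $d(u(0),x)=\varepsilon$. One can choose $T$ so that the same holds for all $\tilde F$ sufficiently $C^\infty$-close to $F$.*

*Proof.* Otherwise (A) gives a solution $u$ for $F$ on $\mathbb R\times S$ with $E(u)\le c$ and $d(u(0),x)=\varepsilon$. Since $c<\operatorname{gap}(F)$, (3) forces $E(u)=0$. So $u(0)$ is an orbit at distance $\varepsilon$ from $x$, a contradiction. ∎

Suppose that $G$ has no orbit in $\zeta$. Choose a smooth non-decreasing function $\chi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $R\ge0$ put
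$$
\beta_R(s)=\chi(R-s^2),\qquad K^R=F+\beta_R(s)\,(G-F).
$$
Let $\mathcal F_R(u)$ be the left side of (1) for $K^R$, and let
$$
\mathcal M=\{(R,u)\in[0,\infty)\times\mathcal B:\ \mathcal F_R(u)=0\}.
$$

**Step 1: the energy is bounded.** The function $\beta_R$ rises from $0$ to $\beta_R(0)\le1$ and then falls back to $0$. So for $(R,u)\in\mathcal M$, (2) gives
$$
E(u)=\iint\beta_R'(s)\,(G_t-F_t)(u)\,dt\,ds\le\beta_R(0)\,\|G-F\|<c .
$$
For $R=0$ the energy is zero, so the only solution is the stationary cylinder.

**Step 2: $R$ is bounded.** There is $L$ such that no solution for $G$ on $[-L,L]\times S$ has energy at most $c$. Otherwise (A) and (3) would produce an orbit of $G$. If $R\ge L^2+1$, then $K^R=G$ for $|s|\le L$. Hence $R<L^2+1$ on $\mathcal M$, and consequently $K^R=F$ for $|s|\ge L+1$.

**Step 3: the ends stay near $x$.** Take any small $\varepsilon>0$, let $T$ be given by Lemma 2, and put $s_0=L+1+T$. Let $(R,u)\in\mathcal M$. The continuous function $d(u(s),x)$ never equals $\varepsilon$ for $|s|\ge s_0$, and it tends to $0$ as $s\to\pm\infty$. Therefore
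$$
d(u(s),x)<\varepsilon\qquad\text{for }|s|\ge s_0 .
$$

**Step 4: $\mathcal M$ is compact.** By Steps 1 and 2 and (A), every sequence in $\mathcal M$ has a subsequence converging in $\mathbb R\times C^\infty_{\rm loc}$. To obtain convergence in $\mathcal B$, it suffices to show that the tails are uniformly small in $W^{1,4}$.

Write $u=\exp_x\xi$ for $|s|\ge s_0$. There $|\xi|<\varepsilon$, so (4) gives
$$|D\xi|\le C_1\varepsilon\,(|\xi|+|\partial_t\xi|).$$
Let $\kappa(s)$ be a cut-off function that equals $0$ for $|s|\le s_0$ and $1$ for $|s|\ge s_0+1$, with $|\kappa'|\le2$. Since $D$ is invertible,
$$
\|\kappa\xi\|_{W^{1,4}}\le C_2\|\kappa D\xi+\kappa'\xi\|_{L^4}\le C_3\varepsilon\|\kappa\xi\|_{W^{1,4}}+C_3\varepsilon .
$$
The constants do not depend on $\varepsilon$, $R$ or $u$. Hence $\|\kappa\xi\|_{W^{1,4}}\le2C_3\varepsilon$ for small $\varepsilon$, as required.

**Step 5: parity.** Consider vector fields $Z(s,t,\cdot)$ on $M$ that depend smoothly on $(s,t)$ and vanish for large $|s|$. For a smooth $u$, the sections $Z(u)=Z(s,t,u(s,t))$ are dense in $L^4(u^*TM)$. Since $\mathcal M$ is compact, finitely many fields $Z_1,\dots,Z_N$ span the cokernel of $d\mathcal F_R(u)$ at every point of $\mathcal M$.

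By (B) and the implicit function theorem, the solutions $(R,u,\lambda)$ of
$$
\mathcal F_R(u)=\sum_{i=1}^N\lambda_iZ_i(u)
$$
near $\mathcal M\times\{0\}$ form an $(N+1)$-dimensional manifold $W$ with boundary $\partial W=\{R=0\}$. The projection $\pi\colon W\to\mathbb R^N$, $\pi(R,u,\lambda)=\lambda$, has compact zero fibre $\mathcal M$. After shrinking $W$, we may therefore assume that $\pi$ is proper over a small ball about $0$.

By Step 1, $\pi|_{\partial W}$ has exactly one zero. This zero is regular because $D$ is invertible. So every small $\lambda$ has exactly one preimage in $\partial W$. By Sard's theorem, some small $\lambda$ is a regular value of both $\pi$ and $\pi|_{\partial W}$. Its fibre is a compact one-manifold with exactly one boundary point, which is impossible. ∎

This completes the proof of the main theorem, case (i).

## 5. Degenerate orbits

We first recall the definition behind hypothesis (ii); see [Fl] and [GG10, §3.2].

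Let $x$ be an isolated orbit of $F$. Fix a small $\varepsilon$ as in Lemma 2, and put $U=\{y:d(y,x)<\varepsilon\}$. Let $\tilde F$ be $C^\infty$-close to $F$. An orbit of $\tilde F$ is *local* if it lies in $U$. A *local cylinder* is a finite-energy solution for $\tilde F$ with $u(s)\in U$ for all $s\in\mathbb R$.

Call $\tilde F$ *regular* if its local orbits are non-degenerate and the linearization of (1) is onto at each local cylinder. Regular $\tilde F$ exist arbitrarily close to $F$ [FHS]. The local Floer complex is generated over $\mathbb Z/2$ by the local orbits. Its differential $\partial$ counts local cylinders of index $1$ up to translation. Its homology $HF(x)$ does not depend on the choices.

**Proposition 3.** *Proposition 1 remains true if $x$ is only assumed to be isolated with $HF(x)\neq0$.*

*Proof.* Suppose that $G$ has no orbit in $\zeta$, and take $c$, $L$ and $T$ as in §4. Choose a regular $\tilde F$ so close to $F$ that Lemma 2 applies and
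$$
\mathcal A_{\tilde F}(y)-\mathcal A_{\tilde F}(z)+\|G-\tilde F\|<c
$$
for all local orbits $y,z$. Define $K^R$ using $\tilde F$ in place of $F$. Let $\mathcal M(y,z)$ be the space of pairs $(R,u)$ in which $u$ is a solution for $K^R$ from $y$ to $z$.

Exactly as in Steps 1–3, we have $E(u)<c$, $R<L^2+1$, and $u(s)\in U$ for $|s|\ge L+1+T$. Any cylinder that breaks off at an end therefore stays in $\overline U$, and by Lemma 2 it is local. Lemma 2 also shows that every solution with $R=0$ is local, and hence regular.

We can thus apply the standard transversality and gluing theorem for a one-parameter family of Floer equations ([AD, Ch. 11], [Sa, §3.4]). Make a small generic perturbation of $K^R$ in the region $0<R<L^2+1$, $|s|<L+1$; this preserves the bounds above. The theorem then gives two statements.

- The solutions of index $-1$ in $\mathcal M(y,z)$ form a finite set. Let $h$ be the endomorphism of the local complex that counts them.
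- The solutions of index $0$ form a one-manifold. It is compactified by adding one boundary point for each broken pair consisting of a solution of index $-1$ and a local cylinder of index $1$, in either order.

The remaining boundary points lie at $R=0$. They are the local cylinders of index $0$, which by regularity are the stationary ones. Counting boundary points modulo $2$ gives $\mathrm{id}=\partial h+h\partial$. So $HF(x)=0$, a contradiction. ∎

The last lemma is the part of [GG10, Theorem 1.1] that we need. We prove it by showing that the two local complexes coincide.

**Lemma 4.** *If $\gamma^p$ is isolated and $p$ satisfies (b), then $HF(\gamma^p)\cong HF(\gamma)$ as ungraded vector spaces.*

*Proof.* Use one-periodic coordinates (4) along $x=\gamma^p$, and let $\tau$ be the shift $t\mapsto t+1$. Each space of $p$-periodic functions splits into the one-periodic functions and the complement
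$$
V=\{v:\ v+\tau v+\dots+\tau^{p-1}v=0\}.
$$
Linear operators that commute with $\tau$ preserve this splitting.

By (b), $\ker(P^p-1)=\ker(P-1)$. So $\ker A$ consists of one-periodic functions, and the self-adjoint elliptic operator $A\colon W^{1,2}\to L^2$ is invertible on $V$. The Fourier transform in $s$ turns $D$ into $i\sigma+A$ with $\sigma\in\mathbb R$. Hence $D\colon W^{1,2}\to L^2$ is also invertible on $V$.

Let $\tilde H$ be a one-periodic perturbation of $H$ that is regular at period one. As $\tilde H\to H$, its $p$-periodic orbits in $\overline U$ converge to $x$, by Arzelà–Ascoli. By (3), the energies of its $p$-periodic local cylinders tend to $0$. Applying (A) to arbitrary translates shows that these cylinders converge to $x$ uniformly, with all derivatives.

Let $\xi$ be a $p$-periodic local orbit or cylinder of $\tilde H$, written in coordinates. Then so is $\tau\xi$, and $v=\tau\xi-\xi$ lies in $V$. Subtracting the two equations gives
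$$
|Dv|\le\delta\,(|v|+|\partial_tv|),
$$
where $\delta\to0$ as $\tilde H\to H$, uniformly in $\xi$.

Take $\tilde H$ so close to $H$ that $\delta$ is small. For an orbit, $Dv=Av$, and the invertibility of $A$ on $V$ gives $v=0$. So all local orbits are one-periodic. The linearized operator at such an orbit commutes with $\tau$. It is invertible on one-periodic functions by regularity, and on $V$ because it is close to $A$. Thus the local orbits remain non-degenerate at period $p$.

A local cylinder therefore converges exponentially to one-periodic orbits, so its $v$ lies in $W^{1,2}$. The invertibility of $D$ on $V$ gives $v=0$. So all local cylinders are one-periodic.

Finally, the linearized operator at a local cylinder is the direct sum of the period-one operator and an operator on $V$. The latter is close to $D$, hence invertible. So the cylinder is regular at period $p$ and has the same index as at period one. The two local complexes thus have the same generators and the same differential. ∎

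**Proof of the Theorem in case (ii).** Follow §2. If $\zeta$ contains no simple $p$-periodic orbit, then $F$ has only finitely many orbits in $\zeta$, so $\gamma^p$ is isolated. Lemma 4 gives $HF(\gamma^p)\ne0$. Now use Proposition 3 in place of Proposition 1. ∎
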